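# Critical point holes of Gaussian random fields in three and more dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p_R$ be the probability that a smooth stationary Gaussian field on $\mathbb R^d$ has no critical point in a ball of radius $R$. For broad classes of spectral densities, $-\log p_R$ has been known only up to powers of $\log R$. We remove this gap in every dimension $d\ge3$. The order is $R^d$ for short-range fields, and $R^{d+2-\beta}\log R$ when the spectral density behaves like $|\xi|^{-\beta}$ at the origin with $2<\beta<d$. For $2<\beta\le d-1$ we also find the leading constant and the limiting shape of the conditioned field. Both come from a nonconvex variational problem, whose minimizers we prove to be radial. If moreover $\beta\le4$, the constant has a closed form and the limiting shape is a cone.

## 1. Introduction

Smooth Gaussian fields serve as models in cosmology, brain imaging, optics and spatial statistics, and much of their geometry is carried by their critical points; see Adler and Taylor [1]. We are concerned with the chance that a large region contains none. For a stationary field $f$ and the ball $B_R$ of radius $R$ about the origin, put
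$$\mathcal H_R=\{\nabla f\ne0\text{ on }B_R\},\qquad I_R=-\log P(\mathcal H_R).$$

On the line this is a persistence problem for $f'$, a subject going back to Newell and Rosenblatt [10]. In higher dimensions, sharp asymptotics for the event $\{f\ge0\text{ on }B_R\}$ were obtained by Bolthausen, Deuschel and Zeitouni [2] for the free field, by Kurt [8] for the membrane model, and by Feldheim, Feldheim and Muirhead [5] for general long-range fields. Korzhenkova and Sepúlveda [7] and Pei [11] study a vector of independent free fields conditioned to avoid a ball. The event $\mathcal H_R$ differs from these: it is not convex, and the vector field involved must be a gradient.

The closest work is that of Hegde [6], who determines the power of $R$ in $I_R$. For the Bargmann–Fock field he proves $cR^d\le I_R\le CR^d(\log R)^{1+d/2}$. For a spectral density comparable to $|\xi|^{-\beta}$ near the origin, $2<\beta<d$, he proves
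$$cR^{d+2-\beta}\le I_R\le CR^{d+2-\beta}\log R.$$
His bounds match only when $\beta=2$. He asks whether logarithmic corrections occur, singling out two planar models. He also asks whether the leading constant is a spectral quantity, and whether the conditioned field has a limiting profile.

This paper takes up these questions for $d\ge3$. We show that the logarithm is absent for short-range fields and present for $2<\beta<d$. When $2<\beta\le d-1$, we identify the constant and the profile. The profile is not the linear tilt that one might expect. It is a radially symmetric hill or bowl, even though such a function has a critical point at its center. That point can be removed by a thin ridge of negligible cost.

Several ingredients are adapted from earlier work. From [6] we take the combination of a Cameron–Martin shift with the Gaussian correlation inequality, and the device of modulating a carrier wave. Our use of Gaussian concentration follows Nazarov and Sodin [9], and the balance between a drift and rare local events is that of [2, 5]. The planar construction in the Appendix is an iterated corrugation, in the spirit of convex integration [4]. Mellin analysis of gradient fields in spherical harmonics is familiar from Hardy–Rellich inequalities; see Yafaev [13] and Hamamoto and Takahashi [14].

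Section 2 describes the model and solves the variational problem. Section 3 states the assumptions and limit theorems, Section 4 gives examples, and Section 5 discusses what remains open. All proofs are in the Appendix.

## 2. The model and its capacity

### 2.1. The random field model

Throughout, $d\ge3$ and $f$ is a centered stationary Gaussian field on $\mathbb R^d$ with $C^\infty$ paths and even spectral density $w$:
$$Ef(x)f(0)=(2\pi)^{-d}\int e^{ix\cdot\xi}w(\xi)\,d\xi .$$
With $\hat h(\xi)=\int e^{-ix\cdot\xi}h(x)\,dx$, the Cameron–Martin norm is $\|h\|^2=(2\pi)^{-d}\int|\hat h|^2/w$. We write $B=B_1$, and $|\mathbb S|$ for the area of the unit sphere. Constants $c,C$ do not depend on $R$. We use three standard facts.

- **(G1)** If $E$ is a symmetric set, then $P(f-h\in E)\ge e^{-\|h\|^2/2}P(f\in E)$.
- **(G2)** For closed, convex, symmetric sets, $P(f\in\bigcap_i E_i)\ge\prod_i P(f\in E_i)$ (Royen [12]).
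- **(G3)** If $P(f\in E)\ge1/2$, then $f\in E+\{h:\|h\|\le t\}$ with probability at least $1-e^{-t^2/2}$ (Borell [3]). If $|\Phi(\cdot+h)-\Phi(\cdot)|\le\Lambda\|h\|$ for all $h$, then $P(\Phi(f)\ge E\Phi(f)+u)\le e^{-u^2/(2\Lambda^2)}$.

### 2.2. The gradient capacity

For $2<\beta<d$ set
$$s=\frac{\beta-2}2,\qquad \alpha=d+2-\beta,\qquad \gamma=\frac\alpha2,\qquad \mathcal E(G)=(2\pi)^{-d}\int|\xi|^\beta|\hat G|^2 .$$
Thus $\mathcal E(G)=\|\nabla G\|_{\dot H^s}^2$. Let $\mathcal D$ be the completion of $C_c^\infty(\mathbb R^d)$ under $\mathcal E$, and define
$$\kappa_*=\inf\{\mathcal E(G):G\in\mathcal D,\ |\nabla G|\ge1\text{ a.e. on }B\},$$
$$\kappa^*=\inf\{\mathcal E(G):G\in C_c^\infty,\ |\nabla G|\ge1\text{ on }\bar B\}.$$
Clearly $\kappa_*\le\kappa^*<\infty$, and $\kappa_*>0$ by the Sobolev inequality. A competitor for $\kappa_*$ may have a peak inside $B$, while a competitor for $\kappa^*$ may not.

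### 2.3. Exact calculation of the capacity

To a function $\psi$ on $(0,\infty)$ associate $\Psi(\tau)=e^{\gamma\tau}\psi(e^\tau)$. Let $Y$ be a spherical harmonic of degree $j$ with mean square one. The Mellin transform diagonalizes the energy (see [13]):
$$e_j(\psi):=\|\psi(|x|)Y(x/|x|)\|_{\dot H^s}^2=\frac{|\mathbb S|}{2\pi}\int m_j(t)|\hat\Psi(t)|^2dt, \tag{2.1}$$
where
$$m_j(t)=4^s\left|\frac{\Gamma(a_++j/2+it/2)}{\Gamma(a_-+j/2+it/2)}\right|^2,\qquad a_\pm=\frac{d\pm2s}4 .$$
By Stirling's formula, $m_j(t)\asymp(1+t^2)^s$. The symbol $m_1$ has the spectral factorization $m_1(t)=|F(it)|^2$, with
$$F(z)=2^s\,\frac{\Gamma(s+(z+\gamma+1)/2)}{\Gamma((z+\gamma+1)/2)} .$$
By the beta integral, $1/F$ is the Laplace transform of
$$k(\tau)=\frac{2^{1-s}}{\Gamma(s)}\,e^{-(\gamma+1)\tau}(1-e^{-2\tau})^{s-1}1_{\{\tau>0\}} .$$
So each $\psi$ of finite energy has a causal moving average representation with a positive, integrable kernel:
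$$\Psi=k*\varphi,\qquad e_1(\psi)=|\mathbb S|\,\|\varphi\|_{L^2(\mathbb R)}^2. \tag{2.2}$$

A radial function with $\nabla G=-\psi(|x|)x/|x|$ has $\mathcal E(G)=e_1(\psi)$. The convex problem
$$\kappa=\min\{e_1(\psi):\psi\ge1\text{ a.e. on }(0,1)\}$$
has a unique solution $\psi_*$. Let $G_*\in\mathcal D$ be the corresponding radial function.

**Proposition 2.1.** *Let $2<\beta\le d-1$.*

(i) *$\kappa_*=\kappa$, and the only minimizers for $\kappa_*$ are $\pm G_*$.*

(ii) *$\kappa^*=\kappa$.*

(iii) *If also $\beta\le4$, then $\nabla G_*(x)=-x/|x|$ on $B$, and*
$$\kappa=\frac{2^{\beta-2}|\mathbb S|}{d+2-\beta}\left[\frac{\Gamma((d+1)/2)}{\Gamma((d+3-\beta)/2)}\right]^2. \tag{2.3}$$

## 3. Asymptotic theory

### 3.1. Regularity assumptions

**Assumptions.**

- **(A1)** On some open ball, $w$ is bounded below by a positive constant.
- **(A2)** For some $2<\beta<d$, the lower and upper limits $c_-,c_+$ of $|\xi|^\beta w(\xi)$ at the origin lie in $(0,\infty)$. For every $n$, $|\xi|^nw(\xi)$ is bounded outside each neighborhood of the origin.
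- **(A3)** $c_-=c_+=1$, $w$ is continuous almost everywhere, and $\operatorname{Cov}\nabla f(0)=\sigma^2\mathrm{Id}$.

Condition (A1) permits a spectral gap. In (A3), the common value of $c_\pm$ is only a normalization, and the last requirement holds for every isotropic field.

Let $\sigma_+^2$ be the largest eigenvalue of $\operatorname{Cov}\nabla f(0)$. Let $\sigma_-^2$ be the supremum of the least eigenvalue of $(2\pi)^{-d}\int\xi\xi'w_1(\xi)\,d\xi$ over even $w_1\in C_c(\mathbb R^d\setminus\{0\})$ with $0\le w_1\le w$. Under (A2), $\sigma_->0$. If (A3) also holds, such $w_1$ increase to $w$ almost everywhere, so $\sigma_-=\sigma_+=\sigma$.

### 3.2. Technical results

The first lemma converts a function without critical points into a bound on $I_R$. Below, $Q$ ranges over the closed unit grid cubes that meet $B_R$, and $S(t)=-\log P(\sup_Q|\nabla f|\le t)$.

**Lemma 3.1.** *If $|\nabla h|>t_Q$ on $Q\cap B_R$ for every $Q$, then*
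$$I_R\le\tfrac12\|h\|^2+\sum_QS(t_Q).$$
*For every $\eta>0$, $S(t)\le C_\eta t^{-\eta}$ on $(0,1]$. As $t\to\infty$, $S(t)\le\exp\{-(1+o(1))t^2/(2\sigma_+^2)\}$.*

A bounded function must have a small gradient somewhere in a large ball. The next lemma shows that such places can be made rare.

**Lemma 3.2.** *Assume (A1), with the ball centered on the first coordinate axis away from the origin. For all large $R$ there are a function $h$ and numbers $t_Q\in(0,1]$ such that $|\nabla h|>t_Q$ on $Q\cap B_R$ and*
$$\|h\|^2+\sum_Qt_Q^{-1/40}\le CR^d .$$

The third lemma says that a hole forces a long-range field to be steep on almost all of the ball. Call a family of events *negligible* if, for every $C$, its probability is eventually less than $\exp(-CR^\alpha\log R)$.

**Lemma 3.3.** *Assume (A2). Let $0<v<\sigma_-^2$, $a^2=2v(\beta-2)\log R$ and $\theta>0$. Then the event*
$$\mathcal H_R\cap\big\{\,|\{x\in B_R:|\nabla f(x)|\le a\}|\ge\theta R^d\,\big\}$$
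*is negligible.*

Our main results follow.

**Theorem 3.1.** *Under (A1), $I_R\le CR^d$ for all large $R$. If in addition $|\xi|^2(1+|\xi|^2)^{\lfloor d/2\rfloor+1}w(\xi)$ is bounded, then $I_R\asymp R^d$.*

**Theorem 3.2.** *Under (A2), $I_R\asymp R^{d+2-\beta}\log R$. More precisely,*
$$\frac{(\beta-2)\sigma_-^2\kappa_*}{c_+}\le\liminf_{R\to\infty}\frac{I_R}{R^\alpha\log R}\le\limsup_{R\to\infty}\frac{I_R}{R^\alpha\log R}\le\frac{(\beta-2)\sigma_+^2\kappa^*}{c_-}.$$

**Theorem 3.3.** *Assume (A2) and (A3) with $\beta\le d-1$. Then*
$$I_R\sim(\beta-2)\,\sigma^2\kappa\,R^{d+2-\beta}\log R .$$
*Moreover, with $a_R^2=2\sigma^2(\beta-2)\log R$, for every $\varepsilon>0$,*
$$P\Big(\min_\pm\big\|a_R^{-1}(\nabla f)(R\,\cdot)\mp\nabla G_*\big\|_{L^2(B)}>\varepsilon\ \Big|\ \mathcal H_R\Big)\to0 .$$

**Remark 3.1.** The lower bound in Theorem 3.1 and the order of the upper bound in Theorem 3.2 are due to Hegde [6]. The opposite bounds, and Theorem 3.3, are the new assertions.

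## 4. Examples

Theorem 3.1 gives $I_R\asymp R^d$ for the Bargmann–Fock field and for the uniform density on an annulus. It gives the same for $w(\xi)=|\xi|^{-\beta}1_{\{|\xi|<1\}}$ with $0\le\beta\le2$.

For the last density with $2<\beta<d$, Theorem 3.2 applies and $\sigma^2=|\mathbb S|/((2\pi)^dd\alpha)$. The case $\beta=4$, $d\ge5$, is a smoothed membrane model, for which
$$I_R\sim\frac{2(d-1)^2|\mathbb S|^2}{(2\pi)^d\,d\,(d-2)^2}\,R^{d-2}\log R .$$
Given $\mathcal H_R$, the gradient of this field is close to that of one of the cones $\pm a_R|x|$, in the sense of Theorem 3.3.

## 5. Conclusion

For $d\ge3$, the logarithmic correction to the cost of a hole appears exactly when the spectral singularity is stronger than $|\xi|^{-2}$. For $2<\beta\le d-1$, the leading term depends on the field only through that singularity and the variance of the gradient.

We have not found the leading constant in Theorem 3.1, and we have not treated the plane or monochromatic waves. For $d-1<\beta<d$, a range that includes every case of Theorem 3.2 with $d=3$, we obtain the exact order but not the constant. There a line segment has positive capacity, so the ridge used in Proposition 2.1(ii) is no longer free.

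## Appendix: Proofs

### A.1. Proof of Proposition 2.1

The hypothesis gives $d\ge4$ and $a_-\ge3/4$.

**Step 1: comparison of the symbols.** Put $y=t/2$ and
$$q=\frac{m_2}{m_0}=\frac{a_+^2+y^2}{a_-^2+y^2}.$$
We claim that, for all $t$,
$$m_{j+1}>m_j\quad(j\ge0),\qquad (q+d-1)\,m_1<q\,m_0+(d-1)\,m_2. \tag{A.1}$$

Let $X$ have density $\operatorname{sech}(\pi x)$, so that $Ee^{iuX}=\operatorname{sech}(u/2)$, $EX=0$ and $EX^2=1/4$. For $\operatorname{Re}\zeta>1/2$ define
$$\mathfrak b(\zeta)=\int_0^\infty\frac{e^{-\zeta u}}{1+e^{-u}}\,du=\frac12E\frac1{\zeta-\frac12+iX}.$$
Then $\mathfrak b(\zeta)+\mathfrak b(\zeta+1)=1/\zeta$, and the logarithmic derivative of $\Gamma(z+\frac12)/\Gamma(z)$ is $2\mathfrak b(2z)$. Set $b_\pm=a_\pm-\frac14$ and $U=y+X/2$. Integrating along a horizontal segment gives
$$\log\frac{m_{j+1}}{m_j}=E\log\frac{|b_++j/2+iU|}{|b_-+j/2+iU|}>0 .$$
This is the first claim.

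Next let $\zeta=x+i\eta=2a_-+2iy$, so that $x\ge3/2$. By Jensen's inequality,
$$\Big(\frac{m_1}{m_0}\Big)^2\le1+(b_+^2-b_-^2)\,E\frac1{b_-^2+U^2}=1+(b_+^2-b_-^2)\frac4{b_-}\operatorname{Re}\mathfrak b(\zeta).$$
A second application gives
$$\operatorname{Re}\mathfrak b(\zeta+1)\ge\frac12\,\frac{x+\frac12}{(x+\frac12)^2+\eta^2+\frac14}\ge\frac1{2|\zeta|^2}.$$
The last inequality is equivalent to $(x-\frac12)\eta^2+x^3-\frac12x^2-x-\frac12\ge0$, which holds for $x\ge3/2$. Hence
$$\operatorname{Re}\mathfrak b(\zeta)\le\frac{x-\frac12}{|\zeta|^2}=\frac{b_-}{2(a_-^2+y^2)}.$$

Since $a_++a_-=d/2$, we have $b_+^2-b_-^2=(a_+^2-a_-^2)(d-1)/d$. With $p=q-1$, it follows that
$$(m_1/m_0)^2\le1+2p(d-1)/d .$$
The second claim in (A.1) reads $m_1/m_0<d(1+p)/(d+p)$. Squaring and simplifying, we see that it follows if $0<p<d(d-3)/2$. This holds because
$$0<p\le\frac{a_+^2-a_-^2}{a_-^2}=\frac{ds}{2a_-^2}\le\frac49\,d(d-3).$$

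**Step 2: symmetrization.** For $G\in\mathcal D$, expand every component of $\nabla G$ in orthonormal spherical harmonics. Call the radial coefficients $\psi_\iota$ and their degrees $j(\iota)$. Then $\mathcal E(G)=\sum_\iota e_{j(\iota)}(\psi_\iota)$. Define $J(G)=\sum_\iota e_1(\psi_\iota)$. We claim that
$$J(G)\le\mathcal E(G),\quad\text{with equality only if $G$ is radial.} \tag{A.2}$$

Both forms are bounded on $\mathcal D$ and invariant under $O(d)$. They therefore split over the parts $G_n$ of $G$ of angular degree $n$, and we treat each part separately. For $n=0$ the forms agree.

For $n\ge2$, write $G_n=\sum_l\phi_l(r)P_l(x)$, where $r=|x|$ and the $P_l$ are independent solid harmonics of degree $n$. The gradient contains only the degrees $n\pm1\ge1$. Its part of degree $n+1$ vanishes only if every $\phi_l'$ vanishes, which in $\mathcal D$ forces $G_n=0$. So $J(G_n)<\mathcal E(G_n)$ for $G_n\ne0$, by the first part of (A.1).

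For $n=1$, write $G_1=\sum_lx_l\phi_l(r)$. The terms are orthogonal for both forms, by reflection symmetry, so consider $x_1\phi(r)$. With $\omega=x/r$ and $\mathbf u=(1,0,\dots,0)'$, its gradient is
$$(\phi+r\phi'/d)\,\mathbf u+r\phi'\,(\omega_1\omega-\mathbf u/d).$$
The two terms have degrees $0$ and $2$, and $|\omega_1\omega-\mathbf u/d|^2$ has mean $(d-1)/d^2$. In (2.1), the operator $r\partial_r$ acts as multiplication by $it-\gamma$. So at frequency $t$ the two degrees carry weights in the ratio
$$|d-\gamma+it|^2:(d-1)|it-\gamma|^2=q:(d-1).$$
The second part of (A.1) now completes the proof of (A.2).

**Step 3: proof of (i).** Let $|\nabla G|\ge1$ a.e. on $B$. Write $\Psi_\iota=k*\varphi_\iota$ as in (2.2), and put $\varphi=(\sum_\iota\varphi_\iota^2)^{1/2}$. The sum $\sum_\iota\psi_\iota(r)^2$ is the mean of $|\nabla G|^2$ over the sphere of radius $r$. Since $k\ge0$, Minkowski's inequality gives
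$$(k*\varphi)(\tau)\ge\Big(\sum_\iota\Psi_\iota(\tau)^2\Big)^{1/2}\ge e^{\gamma\tau}\qquad\text{for a.e. }\tau<0 .$$
Therefore $\kappa\le|\mathbb S|\,\|\varphi\|_{L^2}^2=J(G)\le\mathcal E(G)$. As $G_*$ is admissible, $\kappa_*=\kappa$, and every minimizer is radial.

A radial minimizer corresponds to some $\varphi$ with $|k*\varphi|\ge e^{\gamma\tau}$ for $\tau<0$. Then $|\varphi|$ solves the convex problem, so it suffices to show that $\varphi$ has one sign. Suppose it does not. Choose $\tau_0<\tau_1$ so that $\varphi$ takes both signs on sets of positive measure before $\tau_0$, and is not almost everywhere zero after $\tau_1$. The difference
$$k*|\varphi|-|k*\varphi|=2\min(k*\varphi_+,\,k*\varphi_-)$$
is bounded away from zero on $\{\tau_1\le\tau\le0\}$. Because $k$ is causal and integrable, we may lower $|\varphi|$ slightly on a subset of $(\tau_1,\infty)$ without violating the constraint. This contradicts minimality.

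**Step 4: proof of (ii).** First approximate $\Psi_*$ in $H^s(\mathbb R)$, as follows. Replace it by $e^{\gamma\epsilon}\Psi_*(\tau-\epsilon)$, and convolve with a smooth even probability density supported in $[-\epsilon/2,\epsilon/2]$. Then cut off near $+\infty$, and interpolate with $e^{\gamma\tau}$ near $-\infty$. Each operation preserves the constraint. We obtain a smooth, compactly supported $\psi$ on $[0,\infty)$, with $e_1(\psi)$ as close to $\kappa$ as we wish, $\psi=1$ near $0$, and $1\le\psi\le M$ on $[0,1]$ for some $M$.

Fix a smooth nonincreasing $\vartheta$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $N$ be large and $\rho=N^{-2}$. Define $H_N\in C_c^\infty$ by
$$\nabla H_N(x)=-\psi(|x|)\,\{1-\vartheta(2|x|/\rho)\}\,x/|x| .$$
The removed piece has energy $O(\rho^\alpha)$, so $\mathcal E(H_N)\to e_1(\psi)$.

We now add a ridge. Write $x=(x_1,z)$ and $r=|z|$. Take $b\in C_c^\infty(\mathbb R)$ with $b(x_1)=1+2(M+1)(x_1+1)$ on $[-1,1]$, and set
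$$\chi(r)=\frac1N\int_0^N\vartheta(e^\tau r/\rho)\,d\tau,\qquad G(x)=H_N(x)+b(x_1)\chi(r).$$
As a function on $\mathbb R^{d-1}$, $\chi$ satisfies
$$|\hat\chi(\xi)|\le CN^{-1}|\xi|^{1-d}\min\{\rho|\xi|,\ 1,\ e^N/(\rho|\xi|)\}.$$
Hence $\int|\xi|^{d-1}|\hat\chi|^2\le C/N$, and also $\|\chi\|_{L^2}\to0$. Since $\beta\le d-1$, we get $\mathcal E(b\chi)\to0$, and so $\mathcal E(G)\to e_1(\psi)$.

On $\bar B$ we have $\partial_rH_N\le0$, $\chi'\le0$ and $b\ge1$. There are three regions.

- If $r\le2\rho e^{-N}$, then $\chi\ge1/2$, so $\partial_1G\ge(M+1)-M=1$.
- If $2\rho e^{-N}\le r\le\rho$, then $\chi'=-1/(Nr)\le-N$, so $\partial_rG\le-N$.
- If $r\ge\rho$, then $|\nabla H_N|\ge1$ and $\chi\le1/N$. The term $b\chi'$ only increases the size of the radial derivative, so $|\nabla G|\ge1-2(M+1)/N$.

Rescaling $G$ and letting $N\to\infty$ gives $\kappa^*\le e_1(\psi)$, and hence $\kappa^*\le\kappa$. The reverse inequality follows from (i).

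**Step 5: proof of (iii).** Here $s\le1$. Put $\varphi_0(\tau)=F(\gamma)e^{\gamma\tau}1_{\{\tau<0\}}$. Then $(k*\varphi_0)(\tau)=e^{\gamma\tau}$ for $\tau<0$, and $\|\varphi_0\|_{L^2}^2=F(\gamma)^2/(2\gamma)$.

For $s<1$, the identity
$$\frac{\Gamma(\lambda+s)}{\Gamma(\lambda)}=\frac s{\Gamma(1-s)}\int_0^\infty(1-e^{-\lambda u})\frac{e^{-su}}{(1-e^{-u})^{1+s}}\,du$$
shows that $F$ is a Bernstein function of $z+\gamma$ with no linear part. So $F(\gamma)F(z)/(z+\gamma)$ is the Laplace transform of a positive, absolutely continuous measure $\nu$ on $[0,\infty)$. For $s=1$, $F(z)=z+\gamma+1$, and the same holds with an additional atom at $0$. In that case admissible $\Psi$ are continuous, so the constraint again holds $\nu$-almost everywhere.

Comparing Laplace transforms gives $(k*\nu)(u)=\varphi_0(-u)$. For any admissible $\Psi=k*\varphi$, Fubini's theorem yields
$$\langle\varphi,\varphi_0\rangle=\int\Psi(-u)\,\nu(du)\ge\int e^{-\gamma u}\,\nu(du)=\|\varphi_0\|_{L^2}^2 .$$
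Thus $\varphi_0$ is the minimizer, and $\kappa=|\mathbb S|F(\gamma)^2/\alpha$, which is (2.3). ∎

### A.2. Proof of Lemma 3.1

If $\sup_Q|\nabla(f-h)|\le t_Q$ for all $Q$, then $\mathcal H_R$ occurs. The first assertion therefore follows from (G1) and (G2). The bound for large $t$ is (G3) applied to $\sup_Q|\nabla f|$, which is $\sigma_+$-Lipschitz.

For small $t$, multiply $f$ by a smooth cutoff equal to one near $Q$, and expand the product in a real Fourier series on a larger cube. The coefficients $c_m$, $m\in\mathbb Z^d$, are jointly Gaussian with standard deviations at most $C_n(1+|m|)^{-n}$ for every $n$. If $|c_m|\le ct(1+|m|)^{-d-2}$ for all $m$, then $\sup_Q|\nabla f|\le t$. By (G2), with $Z$ standard normal,
$$S(t)\le C\sum_m-\log P\big(|Z|\le c_nt(1+|m|)^{n-d-2}\big)\le C_n\,t^{-d/(n-d-2)}\log(2/t).$$
Now take $n$ large. ∎

### A.3. Proof of Lemma 3.2

**Step 1: one corrugation.** Let $\epsilon$ be small and $M\ge1/\epsilon$. Choose a smooth even $\chi$ with values in $[0,1]$, nonincreasing in $|u|$, equal to $1$ for $|u|\le1-2\epsilon$ and to $0$ for $|u|\ge1-\epsilon$. Choose a smooth $4$-periodic $\Lambda$ with $|\Lambda|\le1-2\epsilon$ and
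$$\Lambda(u)=(-1)^l(u-2l)\qquad\text{for }|u-2l|\le1-3\epsilon,\ l\in\mathbb Z .$$
Both can be taken with $n$th derivatives bounded by $C_n\epsilon^{-n}$. On $[-1,1]^2$ define
$$W(u_1,u_2)=u_1+(1-\epsilon)\chi(u_1)\chi(u_2)\{\Lambda(Mu_2)-u_1\}.$$
Then $|W|\le1$, $W=u_1$ near the boundary, and $|D^nW|\le C_n(M/\epsilon)^n$. Also $\chi'(u_1)\{\Lambda(Mu_2)-u_1\}\ge0$, and therefore
$$\partial_1W\ge\epsilon .$$

Consider the squares of half-side $1/M$, centered at points of $(2/M)\mathbb Z^2$, that lie in $[-1+2\epsilon,1-2\epsilon]^2$. On the concentric square of half-side $(1-3\epsilon)/M$, the function $W$ is affine with gradient $(\epsilon,\pm(1-\epsilon)M)$. This gradient makes an angle at most $\epsilon$ with the second axis. So that square contains a concentric square of half-side $(1-5\epsilon)/M$ with a side parallel to the gradient. Call these last squares *children*. They are disjoint, lie at distance at least $\epsilon$ from the boundary, and cover all but $O(\epsilon)$ of the area.

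**Step 2: iteration.** Let $\ell_*$ be a large constant. Set
$$\ell_0=2R,\qquad \epsilon_j=\ell_j^{-1/10},\qquad M_j=\ell_j^{1/2},\qquad \ell_{j+1}=(1-5\epsilon_j)\ell_j^{1/2},$$
and stop at the first index $J$ with $\ell_J\le\ell_*$. Then $\ell_J\ge\sqrt{\ell_*}/2$. Since $\ell_{j-1}\ge\ell_j^2$, the sum $\sum_{j<J}\ell_j^{-1/20}$ is small, uniformly in $R$.

Start with the single tile $E_0=[-\ell_0,\ell_0]^2$ and $g_0(y)=y_1/\ell_0$. Inductively, $E_j$ is a union of disjoint closed squares (tiles) of half-side $\ell_j$. On each of them $g_j=c+\lambda u_1$, in coordinates that map the tile onto $[-1,1]^2$. Replace this function by $c+\lambda W$, with parameters $\epsilon_j,M_j$, and leave $g_j$ unchanged off $E_j$. This defines a smooth $g_{j+1}$, and the children form $E_{j+1}$.

The replacement preserves the range on each tile, so $|g_j|\le1$ and $\lambda\le1$. The value of $\lambda$ on a child is at least $1-6\epsilon_j$ times that on its parent, so always $\lambda\ge1/2$. By induction,
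$$|D^ng_{j+1}|\le C_n\ell_j^{-2n/5}\qquad(n\ge1).$$

Put $g=g_J$ and $E_{J+1}=\emptyset$, and write $\ell(y)=\ell_j$ for $y\in E_j\setminus E_{j+1}$. We need three properties.

(a) $|\nabla g(y)|\ge\ell(y)^{-2}$. Indeed, the gradient is at least $\epsilon_j/(2\ell_j)$ on $E_j\setminus E_{j+1}$ for $j<J$, and at least $1/(2\ell_J)$ on $E_J$.

(b) With $\rho=\ell(y)^{1/6}$, we have $|D^ng|\le C_n\rho^{-n}$ on the disc of radius $\rho$ about $y$. For $j\le J-2$, the point $y$ is at distance at least $\epsilon_{j+1}\ell_{j+1}\ge\rho$ from $E_{j+2}$. So $g=g_{j+2}$ on the disc, and $\ell_{j+1}^{2/5}\ge\rho$. For $j\ge J-1$, use the bound on $g_J$ directly.

(c) For $j<J$, the $2$-neighborhood of $E_j\setminus E_{j+1}$ has area at most $C\epsilon_jR^2$. This holds because there are at most $(\ell_0/\ell_j)^2$ tiles, each contributing $O(\epsilon_j\ell_j^2)$.

The constants here do not depend on $\ell_*$.

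**Step 3: fitting the spectrum.** Let $w\ge c$ on the balls of radius $r_0$ about $(\pm\xi_0,0,\dots,0)$, where $\xi_0>0$. Take a real even Schwartz function $\phi$ with $\hat\phi$ supported in $B_{r_0}$ and equal to one near the origin. With $y=(x_2,x_3)$, set
$$G(x)=\{2+g(y)\}1_{B_{2R}}(x),\qquad h(x)=(\phi*G)(x)\cos(\xi_0x_1).$$
Then $\|h\|^2\le C\|G\|_{L^2}^2\le CR^d$.

Let $x\in B_R$. Since $G\ge1$ there and $G$ does not depend on $x_1$ locally, (a) gives
$$|\nabla\{G\cos(\xi_0x_1)\}|\ge\min(\xi_0,|\nabla g|)\ge c\,\ell(y)^{-2}.$$
Convolution with $\phi$ fixes polynomials. Compare $G$ with its Taylor polynomial at $x$, using (b) within distance $\rho$, and $|G|\le3$ together with the decay of $\phi$ beyond it. This yields
$$|\phi*G-G|(x)+|\nabla(\phi*G)-\nabla G|(x)\le C\rho^{-13}=C\ell(y)^{-13/6}.$$
For $\ell_*$ large, it follows that $|\nabla h(x)|>c'\ell(y)^{-2}$, with $c'\le1$.

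Take $t_Q=c'\ell_j^{-2}$, where $\ell_j$ is the largest value of $\ell(y)$ on $Q\cap B_R$. By (c), each $j<J$ occurs for at most $C\epsilon_jR^d$ cubes. Hence
$$\sum_Qt_Q^{-1/40}\le CR^d\Big(\ell_*^{1/20}+\sum_{j<J}\ell_j^{-1/20}\Big)\le CR^d. \qquad ∎$$

### A.4. Proof of Lemma 3.3

**Step 1: an independent component.** Fix $v<v'<\sigma_-^2$. Choose $w_1$, as in the definition of $\sigma_-$, with least eigenvalue greater than $v'$. Write $f=f_0+f_1$, with independent summands of spectral densities $w-w_1$ and $w_1$.

The vector $U(x)=(\nabla f_1(x),\nabla^2f_1(x))$, with the Hessian viewed as a symmetric matrix, has a nondegenerate covariance $\Sigma$, because $w_1>0$ on an open set. Its two blocks are uncorrelated. The matrix spectral density of $U$ sampled on $L\mathbb Z^d$ is a Riemann sum, of mesh $2\pi/L$, for the integral defining $\Sigma$. As $w_1\in C_c$, it converges uniformly to $\Sigma$ as $L\to\infty$.

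Fix a large $L$, and let $x_i$ be the points of $(x_0+L\mathbb Z^d)\cap B_{R-1}$. On an enlarged probability space we may then write
$$U(x_i)=(Y_i,\ \zeta_i\mathrm{Id})+(Z_i,Z_i').$$
Here $Y_i\sim N(0,v'\mathrm{Id})$ and $\zeta_i\sim N(0,c_0^2)$ for a small constant $c_0$. All of these are independent of one another and of $\mathcal G=\sigma(f_0,Z,Z')$. The vector $V_i=\nabla f(x_i)-Y_i$ is $\mathcal G$-measurable. All estimates below are uniform in $x_0$.

**Step 2: third derivatives.** Put $T=\log R$ and $M_i(g)=\sup_{|x-x_i|\le1}|D^3g(x)|$. Splitting $\hat h$ at $|\xi|=1/R$, we find for $j\ge1$ that
$$\int_{B_{2R}}|D^jh|^2\le C\|h\|^2\Big(R^d\int_{|\xi|<1/R}|\xi|^{2j}w+\sup_{|\xi|\ge1/R}|\xi|^{2j}w\Big)\le CR^{\beta-2}\|h\|^2 .$$
By the Sobolev inequality, the functional
$$\Phi(g)=\Big\{\sum_i(M_i(g)-T/2)_+^2\Big\}^{1/2}$$
is therefore $CR^{(\beta-2)/2}$-Lipschitz for the Cameron–Martin norm of $f_0$. It is $C$-Lipschitz for that of $f_1$, since $w_1$ is bounded with compact support. In both cases its mean is at most $CR^{d/2}e^{-cT^2}=o(1)$. By (G3), for $n\ge1$,
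$$P\big(\#\{i:M_i(f_0)>T\}\ge n\big)\le\exp(-cnT^2R^{2-\beta}), \tag{A.3}$$
$$P\big(\#\{i:M_i(f_1)>T\}\ge n\big)\le\exp(-cnT^2). \tag{A.4}$$

**Step 3: creating critical points.** Let $N(x_0)=\#\{i:|\nabla f(x_i)|\le a\}$ and fix $\theta'>0$. We show that $\mathcal H_R\cap\{N(x_0)\ge\theta'R^d\}$ is negligible.

Outside an event of probability $e^{-R^d}$, we have $\sum_i|Y_i|^2\le CR^d$. So for a large constant $K$, at most $\theta'R^d/4$ sites have $|Y_i|>K$. By (A.3), outside an event of probability $\exp(-cR^\alpha\log^2R)$, at most $\theta'R^d/4$ sites have $M_i(f_0)>T$. Both events are negligible.

Call a site *exposed* if $|V_i|\le a+K$ and $M_i(f_0)\le T$. This property is $\mathcal G$-measurable, and it remains to treat the case of at least $\theta'R^d/2$ exposed sites. Call an exposed site *successful* if
$$|\nabla f(x_i)|\le c_1^2/(8T)\quad\text{and}\quad\nabla^2f(x_i)\text{ has no eigenvalue in }[-c_1,c_1].$$
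Given $\mathcal G$, the variable $\zeta_i$ translates all eigenvalues of the Hessian. So for a small constant $c_1$, the second condition has conditional probability at least $1/2$. Thus the exposed sites succeed independently, each with probability at least
$$cT^{-d}\exp\{-(a+K+1)^2/(2v')\}\ge R^{2-\beta+2\delta}$$
for some $\delta>0$, because $v<v'$. By the Chernoff bound, at least $R^{\alpha+\delta}$ sites succeed, outside a negligible event.

Suppose that $i$ is successful and $M_i(f_1)\le T$. Then $M_i(f)\le2T$. By Taylor's formula, the map
$$x\mapsto x-\{\nabla^2f(x_i)\}^{-1}\nabla f(x)$$
sends the closed ball of radius $c_1/(4T)$ about $x_i$ into itself. Its Brouwer fixed point is a critical point of $f$ in $B_R$. So on $\mathcal H_R$, every successful site has $M_i(f_1)>T$. This is negligible by (A.4) with $n=R^{\alpha+\delta}$.

**Step 4: averaging over the lattice.** We have $N(x_0)\le CR^d$ and
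$$\int_{[0,L)^d}N(x_0)\,dx_0=|\{x\in B_{R-1}:|\nabla f(x)|\le a\}| .$$
So on the event in the lemma, $N(x_0)\ge\theta'R^d$ for a set of $x_0$ of measure at least $c$, where $\theta'$ and $c$ depend only on $\theta$, $L$ and $d$. Fubini's theorem and Step 3 finish the proof. ∎

### A.5. Proofs of the theorems

**Proof of Theorem 3.1.** Shrink the ball in (A1) and rotate coordinates so that Lemma 3.2 applies. Lemma 3.1 with $\eta=1/40$ then gives $I_R\le CR^d$.

For the converse, Theorem 1.1 of [6] states the following. If the spectrum spans $\mathbb R^d$, then $I_R\ge c/m_R$ for large $R$, where $m_R$ is the supremum, over balls of radius $1/R$, of the integral of $|\xi|^2(1+|\xi|^2)^{\lfloor d/2\rfloor+1}w$. Under our hypothesis, $m_R\le CR^{-d}$. ∎

**Proof of Theorem 3.2.** *Upper bound.* Let $G\in C_c^\infty$ satisfy $|\nabla G|\ge1$ on $\bar B$. Fix $v>\sigma_+^2$ and $0<c'<c_-$, and put $a^2=2v(\beta-2)\log R$. Take a real even Schwartz function $\phi$ with $|\hat\phi|\le1=\hat\phi(0)$, and with $\hat\phi$ supported where $w\ge c'|\xi|^{-\beta}$. The function $h=\phi*\{aR\,G(\cdot/R)\}$ satisfies
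$$\|h\|^2\le a^2R^\alpha\mathcal E(G)/c',\qquad|\nabla h|\ge a(1-o(1))\text{ on }B_R .$$
In Lemma 3.1 we therefore have
$$\sum_QS(t_Q)\le R^{\,d-(\beta-2)v/\sigma_+^2+o(1)}=o(R^\alpha).$$
Letting $v\downarrow\sigma_+^2$ and $c'\uparrow c_-$, and optimizing over $G$, gives the bound.

*A compactness statement.* Fix $C_1$ so that $\mathcal T_R=\{g:\int_{B_R}|\nabla g|^2\le C_1R^d\}$ has probability at least $1/2$. Put
$$\mathcal K(R,a,\lambda)=\mathcal T_R+\{h:\|h\|^2\le\lambda a^2R^\alpha\}.$$
By (G3),
$$P\big(f\notin\mathcal K(R,a,\lambda)\big)\le\exp(-\lambda a^2R^\alpha/2). \tag{A.5}$$
Suppose $R_n,a_n\to\infty$, $\lambda_n\to\lambda$ and $g_n\in\mathcal K(R_n,a_n,\lambda_n)$. We claim that, along a subsequence,
$$a_n^{-1}(\nabla g_n)(R_n\,\cdot)\to\nabla G\text{ in }L^2(B),\qquad\text{for some }G\in\mathcal D\text{ with }\mathcal E(G)\le c_+\lambda. \tag{A.6}$$

The component of $g_n$ in $\mathcal T_{R_n}$ contributes $O(1/a_n)$. For the other component $h_n$, put $G_n=h_n(R_n\,\cdot)/(a_nR_n)$ and $w_n(\xi)=R_n^{-\beta}w(\xi/R_n)$. Scaling gives
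$$(2\pi)^{-d}\int|\hat G_n|^2/w_n\le\lambda_n .$$
By (A2), $w_n\le C|\xi|^{-\beta}$ everywhere, and $w_n\le(c_++o(1))|\xi|^{-\beta}$ on bounded sets. So $G_n$ is bounded in $\mathcal D$, and any weak limit $G$ has $\mathcal E(G)\le c_+\lambda$. Since restriction from $\dot H^s$ to $L^2(B)$ is compact, (A.6) follows.

*Lower bound.* Fix $v<\sigma_-^2$ and $\lambda<\kappa_*/c_+$, and put $a^2=2v(\beta-2)\log R$. There is a $\theta>0$ such that, for large $R$, every $g\in\mathcal K(R,a,\lambda)$ satisfies
$$|\{x\in B_R:|\nabla g(x)|\le a\}|\ge\theta R^d .$$
Otherwise (A.6) would produce $G$ with $|\nabla G|\ge1$ a.e. on $B$ and $\mathcal E(G)<\kappa_*$.

By Lemma 3.3, the event $\mathcal H_R\cap\{f\in\mathcal K(R,a,\lambda)\}$ is therefore negligible. Together with (A.5), this gives
$$\liminf_{R\to\infty}\frac{I_R}{R^\alpha\log R}\ge(\beta-2)v\lambda .$$
Let $v\uparrow\sigma_-^2$ and $\lambda\uparrow\kappa_*/c_+$. ∎

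**Proof of Theorem 3.3.** The asymptotic formula follows from Theorem 3.2 and Proposition 2.1. It says that $I_R\sim\kappa a_R^2R^\alpha/2$.

Given $\varepsilon>0$, there is a $\delta\in(0,1)$ with the following property for all large $R$. If
$$g\in\mathcal K(R,a_R,\kappa+\delta)\quad\text{and}\quad|\{x\in B_R:|\nabla g(x)|\le(1-\delta)a_R\}|<\delta R^d, \tag{A.7}$$
then $a_R^{-1}(\nabla g)(R\,\cdot)$ is within $\varepsilon$ of $\nabla G_*$ or of $-\nabla G_*$ in $L^2(B)$. Indeed, if this failed along $\delta_n\to0$ and $R_n\to\infty$, then (A.6) would produce a minimizer for $\kappa_*$ other than $\pm G_*$, contrary to Proposition 2.1(i).

By (A.5), $f$ violates the first condition in (A.7) with probability at most $\exp\{-(\kappa+\delta)a_R^2R^\alpha/2\}$, which is $o(P(\mathcal H_R))$. By Lemma 3.3 with $v=(1-\delta)^2\sigma^2$, the event that $\mathcal H_R$ occurs and the second condition fails is negligible. Hence, given $\mathcal H_R$, the field $f$ satisfies (A.7) with probability tending to one. ∎
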